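\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GT}{\operatorname{gt}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\eps}{\varepsilon}

\title{Truncated Random Polytopes and the Projective--Injective Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
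We consider the largest ratio $\rho(X,Y)$ between the projective and injective norms on $X\otimes Y$, where $X$ has dimension $n$ and $Y$ is any Banach space of dimension at least $n$, possibly infinite. We show that, up to logarithmic factors,
\[
n^{3/17}\lesssim \inf_{X,Y}\rho(X,Y)\lesssim n^{1/5}.
\]
The lower bound improves the exponent $1/8$ of Aubrun, Lami, Palazuelos, Szarek, and Winter, as well as the exponent $1/6$ that follows from a recent theorem of Stavrakakis. The upper bound shows that the square-root law fails when the second factor may be infinite-dimensional. It comes from a random polytope with correlated vertices, truncated by polynomially many slabs. The same two bounds hold for the least constant with which an $n$-dimensional space and its dual can both satisfy Grothendieck's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be real Banach spaces. The injective norm $\norm{\cdot}_\eps$ and the projective norm $\norm{\cdot}_\pi$ are the two extreme tensor norms on $X\otimes Y$, and the gap between them is measured by
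\[
\rho(X,Y)=\sup_{0\ne z\in X\otimes Y}\frac{\norm z_\pi}{\norm z_\eps}.
\]
Pisier \cite{Pisier1983} disproved a conjecture of Grothendieck by constructing infinite-dimensional spaces for which this quantity is finite.

The situation changes when one factor has finite dimension $n$. Motivated by XOR games in general probabilistic theories, Aubrun, Lami, Palazuelos, Szarek, and Winter \cite{ALPSW} posed the problem of finding the growth of
\[
r(n,m)=\inf\{\rho(X,Y):\dim X=n,\ \dim Y=m\},\qquad n\le m.
\]
The pair $(\ell_1^n,\ell_2^m)$ gives $r(n,m)\le\sqrt n$. Up to logarithmic factors, they proved that $r(n,m)\ge n^{1/8}$ for all $m\ge n$, that $r(n,n)\ge n^{1/6}$, and that $\rho(X,X)\ge\sqrt n$. They asked whether the square-root bound persists for two different spaces. Their main tool is an $\ell_1/\ell_2/\ell_\infty$ trichotomy based on \cite{Rudelson1995,STJ}. Stavrakakis \cite{Stavrakakis} recently sharpened this trichotomy in his work on the weak Banach--Mazur distance, and balancing the three cases of his theorem raises the exponent $1/8$ to $1/6$.

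These lower bounds for $r(n,m)$ do not depend on $m$, and the ratio still makes sense for $m=\infty$; see \cite{GMR}. We study the resulting problem, in which $Y$ is an arbitrary Banach space of dimension at least $n$. Our first result shows that the square-root law is false in this generality.

\begin{theorem}\label{thm:upper}
There is a universal constant $C>0$ with the following property. For every $n\ge2$ there are an $n$-dimensional normed space $X$ and a separable infinite-dimensional Banach space $Y$ such that
\[
\rho(X,Y)\le Cn^{1/5}(\log n)^C.
\]
\end{theorem}

In the opposite direction, we go beyond the exponent $1/6$.

\begin{theorem}\label{thm:lower}
There are universal constants $c,C>0$ such that, whenever $\dim X=n\ge2$ and $n\le\dim Y\le\infty$,
\[
\rho(X,Y)\ge c\,\frac{n^{3/17}}{(\log n)^C}.
\]
In particular, this bound holds for $r(n,m)$ for every $m\ge n$.
\end{theorem}

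Hence the optimal exponent, which the results above place in $[1/6,1/2]$, lies between $3/17=0.176\ldots$ and $1/5$.

Both theorems have a counterpart that involves a single space. Write $\pi_1$ for the $1$-summing norm, and let
\[
\GT(X)=\sup\{\pi_1(T):\ \norm{T\colon X\to\ell_2}\le1\}.
\]
Grothendieck's theorem says that $\GT(\ell_1)<\infty$, and for Pisier's space both $\GT(X)$ and $\GT(X^*)$ are finite \cite{Pisier1983,Pisier1986}. The next result measures how closely a finite-dimensional space can imitate the latter property.

\begin{corollary}\label{cor:gt}
There are universal constants $c,C>0$ such that, for every $n\ge2$,
\[
c\,\frac{n^{3/17}}{(\log n)^C}\le\inf_{\dim X=n}\max\{\GT(X),\GT(X^*)\}\le Cn^{1/5}(\log n)^C.
\]
\end{corollary}

The first candidates for Theorem \ref{thm:upper} are the random polytopes of Gluskin \cite{Gluskin}. They cannot give an exponent below $1/4$, because $\sqrt n$ of their vertices span a well-complemented copy of $\ell_1^{\sqrt n}$; see Remark \ref{rem:gluskin}. We spoil the complementation by adding longer copies of each vertex, one for each dyadic scale, tilted into auxiliary subspaces of small dimension. We then truncate the polytope in the auxiliary directions, so that only sufficiently spread combinations of the new vertices survive. The second factor is built by the iteration of Kislyakov and Pisier \cite{Kislyakov,Pisier1983}, which we adapt to the vertices of the polytope.

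For Theorem \ref{thm:lower}, we start from the vectors that would span a copy of $\ell_1^k$ in the trichotomy. If the ratio is small, duality shows that these vectors can be perturbed so that their random sums are short. The perturbed vectors span large Euclidean subspaces, and a block Gaussian matrix turns these subspaces into a tensor with a larger ratio.

\begin{remark}
We do not determine the optimal exponent. Also, the space $Y$ in Theorem \ref{thm:upper} is obtained by an infinite iteration, and the theorem gives no upper bound on $r(n,m)$ for finite $m$. In particular, it does not answer the question of \cite{ALPSW} for two spaces of the same dimension.
\end{remark}

Section \ref{sec:tools} fixes notation and records the tools we need. Section \ref{sec:lifting} treats liftings and changes of density for operators on $\ell_\infty^r$. Theorem \ref{thm:upper} is proved in Section \ref{sec:construction}, and Theorem \ref{thm:lower} and Corollary \ref{cor:gt} are proved in Section \ref{sec:lower}. A sampling lemma and a projection estimate are proved in the appendices.

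\section{Notation and preliminary results}\label{sec:tools}

\subsection{Notation}

The letters $c,C$ denote positive universal constants. We write $A\lesssim B$ when
\[
A\le C(\log n)^CB.
\]
After adjusting constants, it suffices to prove all results for large $n$, which we assume throughout.

The unit ball of $X$ is $B_X$, the Euclidean norm is $|\cdot|$, and $[N]=\{1,\ldots,N\}$. We denote by $D_p$ the diagonal matrix with diagonal $p$. The Euclidean operator norm of a matrix is $\norm{\cdot}_{\mathrm{op}}$ and its Hilbert--Schmidt norm is $\norm\cdot_{\mathrm{HS}}$. The symbols $\eps_a$ stand for independent random signs, and $\gamma$ for a standard Gaussian vector.

If $X$ is finite-dimensional, then $X^*\otimes Y$ is the space of operators from $X$ to $Y$. The injective norm is the operator norm and the projective norm is the nuclear norm. Trace duality gives
\begin{equation}\label{eq:duality}
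\rho(X,Y)=\rho(X^*,Y^*).
\end{equation}

\subsection{Gaussian and Rademacher averages}

For an operator $u$ from a Euclidean space to a normed space, set $\ell(u)=\E\norm{u\gamma}$. We use the following standard facts, for which we refer to \cite{LT,Pisier1989}. First,
\[
\ell(uv)\le\ell(u)\norm v_{\mathrm{op}},\qquad \norm u\le2\ell(u),\qquad(\E\norm{u\gamma}^2)^{1/2}\le C\ell(u).
\]
If $G$ is a standard Gaussian matrix with $p$ columns, Chevet's inequality gives
\begin{equation}\label{eq:chevet}
(\E\norm{uG}^2)^{1/2}\le C\bigl(\ell(u)+\sqrt p\norm u\bigr).
\end{equation}
If $\varphi_1,\ldots,\varphi_M$ are independent copies of a bounded random functional $\varphi\in X^*$, symmetrization and contraction give
\begin{equation}\label{eq:GZ}
\E\sup_{x\in B_X}\sum_{a=1}^M|\varphi_a(x)|\le M\sup_{x\in B_X}(\E\varphi(x)^2)^{1/2}+4\,\E\Bigl\|\sum_{a=1}^M\eps_a\varphi_a\Bigr\|.
\end{equation}
Finally, by the theorem of Figiel, Tomczak-Jaegermann, and Pisier, every $n$-dimensional space can be identified with $\R^n$ so that
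\begin{equation}\label{eq:position}
\ell(I\colon\ell_2^n\to X)\lesssim\sqrt n,\qquad \ell(I\colon\ell_2^n\to X^*)\lesssim\sqrt n.
\end{equation}

The next lemma is a form of the lifting of random sums used in \cite{Pisier1983}.

\begin{lemma}\label{lem:gaussian-lift}
Let $E$ be a normed space and let $V\colon\R^J\to E$ satisfy $B_E=V(B_{\ell_1^J})$. For every $u\colon\ell_2^r\to E$ there is a $J\times r$ matrix $A$, with rows $a_i$, such that $VA=u$ and
\[
\sum_{i=1}^J|a_i|\le C\sqrt{\log(2J)}\,\ell(u).
\]
\end{lemma}

\begin{proof}
Choose $F(\gamma)\in\R^J$ measurably with $VF(\gamma)=u\gamma$ and $\norm{F(\gamma)}_1=\norm{u\gamma}$. Then $A=\E F(\gamma)\gamma^{\mathsf T}$ satisfies $VA=u$. If $\xi_i$ is a unit vector with $\langle a_i,\xi_i\rangle=|a_i|$, then
\[
\sum_i|a_i|=\E\sum_iF_i(\gamma)\langle\gamma,\xi_i\rangle\le\E\Bigl[\norm{u\gamma}\max_i|\langle\gamma,\xi_i\rangle|\Bigr],
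\]
and we conclude by Cauchy--Schwarz.
\end{proof}

We also need a version for product spaces of Pisier's logarithmic bound on the Rademacher projection. Its proof, an adaptation of the usual one, is in Appendix \ref{app:projection}.

\begin{lemma}\label{lem:projection}
Let $\dim X=n$, let $\omega_1,\ldots,\omega_m$ be independent random variables, and let $v=v(\omega_1,\ldots,\omega_m)\in B_X$ have mean zero. Then
\[
\E\Bigl\|\sum_{a=1}^m\E[v\mid\omega_a]\Bigr\|\le C(\log n)^2.
\]
\end{lemma}

\subsection{Factorization and entropy}

We use Grothendieck's inequality in its factorization form; see \cite[Chapter 5]{Pisier1986}.

\begin{lemma}\label{lem:grothendieck}
Every $J\times r$ matrix $A$ can be written as $A=D_\nu^{1/2}BD_p^{1/2}$, where $\nu$ and $p$ are probability vectors and $\norm B_{\mathrm{op}}\le C\norm{A\colon\ell_\infty^r\to\ell_1^J}$.
\end{lemma}

Let $\mathcal B\subseteq\R^N$ be convex and symmetric. A set $S\subseteq[N]$ is \emph{$t$-shattered} if, for every $s\in\{-1,1\}^S$, some $v\in\mathcal B$ satisfies $s_iv_i\ge t$ for all $i\in S$. For convex symmetric sets this is the usual notion of fat shattering. The following is a case of the entropy bound of Alon, Ben-David, Cesa-Bianchi, and Haussler \cite{ABCH}.

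\begin{lemma}\label{lem:entropy}
Let $N\le n$ and $t\ge1/n$, and let $\mathcal B\subseteq[-2,2]^N$ be convex and symmetric. Suppose that no set of $\mu$ coordinates is $t$-shattered. Then $\mathcal B$ contains a $C_0t$-net for the $\ell_\infty$ norm with at most $\exp(C\mu\log^2n)$ points, where $C_0\ge1$ is universal.
\end{lemma}

\subsection{A trace inequality}

For $\dim X=n$, let $\theta(X)$ be the least constant such that
\begin{equation}\label{eq:theta}
\tr(\Phi u)\le\theta(X)\norm{u\colon\ell_2^M\to X}\norm{\Phi\colon X\to\ell_1^M}
\end{equation}
for all $M\le n/2$ and all $u,\Phi$. The second factor enters our lower bound only through the next lemma. As in \cite{ALPSW}, the point is that $\ell_1^M$ has a large ratio with every space of sufficient dimension.

\begin{lemma}\label{lem:theta}
We have $\theta(X)\le\GT(X^*)$. If $\dim Y\ge n$, then
\[
\max\{\theta(X),\theta(X^*)\}\le2\rho(X,Y).
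\]
\end{lemma}

\begin{proof}
If $\varphi_a$ are the coordinates of $\Phi$, then $\tr(\Phi u)\le\sum_a|u^*\varphi_a|\le\pi_1(u^*)\norm\Phi$. This is the first claim.

Apply the Dvoretzky--Rogers lemma to an $n$-dimensional quotient of $Y$ and lift the resulting points. After rescaling them, we obtain contractions $V\colon\ell_1^M\to Y$ and $W\colon Y\to\ell_2^M$ such that all diagonal entries of $WV$ equal $1/2$. Hence
\[
\tfrac12\tr(\Phi u)=\E\tr\bigl((uD_\eps W)(VD_\eps\Phi)\bigr)\le\norm u\,\rho(X^*,Y)\norm\Phi.
\]
Thus $\theta(X)\le2\rho(X^*,Y)$. Apply this to $(X^*,Y)$ and to $(X,Y^*)$, and use \eqref{eq:duality}.
\end{proof}

\begin{remark}\label{rem:gluskin}
Let $B_X$ be the symmetric convex hull of independent $N(0,I/n)$ vectors $g_1,\ldots,g_N$, where $n\le N\le n^C$. Take $M=\lfloor\sqrt n\rfloor$, $ue_a=g_a$, and $\Phi x=(\langle g_a,x\rangle)_{a\le M}$. With high probability, $\tr(\Phi u)\ge M/2$, $\norm u\le\sqrt M$, and $\norm\Phi\lesssim1$. Therefore $\rho(X,Y)\gtrsim n^{1/4}$ whenever $\dim Y\ge n$.
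\end{remark}

\section{Liftings and changes of density}\label{sec:lifting}

In this section $X$ is an $n$-dimensional space and $u\colon\ell_\infty^r\to X$ has norm at most $1$. No estimate depends on $r$. For a strictly positive probability vector $p$ on $[r]$, write
\[
u_p=uD_p^{-1/2}\colon\ell_2^r\to X.
\]

\begin{lemma}\label{lem:multipliers}
If $b\in\R^r$ is a centered Gaussian vector with $\E b_l^2\le1$ for all $l$, then $\E\norm{ub}\lesssim1$.
\end{lemma}

\begin{proof}
An Auerbach basis shows that $\sum_l\norm{ue_l}\le n$. For $t=2\sqrt{\log n}$,
\[
\E\norm{ub}\le t+\sum_l\norm{ue_l}\,\E|b_l|\mathbf 1_{\{|b_l|>t\}}\le t+ne^{-t^2/2}.\qedhere
\]
\end{proof}

When the unit ball has few vertices, $u$ lifts to $\ell_1$ at a logarithmic cost.

\begin{proposition}\label{prop:lift}
Suppose that $B_X=V(B_{\ell_1^J})$ with $J\le n^{13}$. Then
\[
u=VD_\nu^{1/2}BD_p^{1/2},\qquad\norm B_{\mathrm{op}}\lesssim1,
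\]
for some probability vectors $\nu$ and $p$.
\end{proposition}

\begin{proof}
Let $A$ range over the matrices with $VA=u$, and let $\Sigma$ range over the positive semidefinite $r\times r$ matrices with unit diagonal. The function
\[
f(A,\Sigma)=\sum_i\langle\Sigma a_i,a_i\rangle^{1/2}
\]
is continuous, convex in $A$, and concave in $\Sigma$. If $\Sigma$ is invertible, Lemmas \ref{lem:gaussian-lift} and \ref{lem:multipliers}, applied to $u\Sigma^{1/2}$, give $\inf_Af(A,\Sigma)\lesssim1$. The same follows for every $\Sigma$, since $f(A,\Sigma)\le\sqrt2f(A,(\Sigma+I)/2)$.

By the minimax theorem, a single $A$ satisfies $f(A,\Sigma)\lesssim1$ for all $\Sigma$. Taking $\Sigma=ss^{\mathsf T}$ with $s\in\{-1,1\}^r$ gives $\norm{A\colon\ell_\infty^r\to\ell_1^J}\lesssim1$. Now apply Lemma \ref{lem:grothendieck}.
\end{proof}

The last lemma of this section lets us ignore $M$ directions at the price $\sqrt M$. It is a variant of Lewis's change of density \cite{Lewis}.

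\begin{lemma}\label{lem:low-rank}
Let $\norm{T\colon X\to Y}\le1$, let $p$ be a strictly positive probability vector, and let $\Pi$ be an orthogonal projection on $\R^r$ of corank $M$. There is a strictly positive probability vector $s$ such that
\[
\ell(Tu_s)\lesssim\ell(Tu_p\Pi)+\sqrt M.
\]
\end{lemma}

\begin{proof}
We may assume $M\ge1$. For a probability vector $s\ge p/2$, let $Q_s$ be the orthogonal projection onto $D_{p/s}^{1/2}(\ker\Pi)$. By Brouwer's theorem we can choose $s$ so that
\[
s_l=\frac{p_l}2+\frac{(Q_s)_{ll}}{2M}\qquad\text{for all }l.
\]
Since $u_s=u_pD_{p/s}^{1/2}$ and $(I-\Pi)D_{p/s}^{1/2}(I-Q_s)=0$, we have
\[
u_s=u_sQ_s+u_p\Pi D_{p/s}^{1/2}(I-Q_s).
\]
The second term contributes at most $\sqrt2\,\ell(Tu_p\Pi)$. For the first, $u_sQ_s\gamma=ub$ with $\E b_l^2=(Q_s)_{ll}/s_l\le2M$, so Lemma \ref{lem:multipliers} applies.
\end{proof}

\section{A pair of spaces with small ratio}\label{sec:construction}

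Throughout this section,
\[
K=\lceil n^{1/5}\rceil,\qquad q=n^4,\qquad N=n^{12}.
\]
We construct $X$ and $Y$ so that every $T\colon X\to Y$ has nuclear norm $\lesssim K\norm T$. The pair in Theorem \ref{thm:upper} is then $(X^*,Y)$.

\subsection{The truncated polytope}

\begin{definition}
Let $E$ be a Euclidean space of dimension at most $n$. Vectors $w_1,\ldots,w_N\in E$ form a \emph{test family} if, for every subspace $Z\subseteq\ell_1^q$ and every operator $L\colon E\to\ell_1^q/Z$,
\[
\frac12\ell(L)\le\frac1N\sum_{i=1}^N\norm{Lw_i}\le2\ell(L).
\]
\end{definition}

\begin{lemma}\label{lem:test}
With probability at least $1-e^{-n}$, a sample of $N$ independent standard Gaussian vectors in $E$ is a test family.
\end{lemma}

This is a net argument, which we give in Appendix \ref{app:test}.

Let $\cM=\{2^jK^2:\ j\ge0,\ 2^j\le K\}$, so that $|\cM|\lesssim1$. Fix an orthogonal decomposition
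\[
\R^n=E_0\oplus\bigoplus_{m\in\cM}E_m,\qquad d_m:=\dim E_m=mK\quad(m\in\cM).
\]
Then $K^3\le d_m\le K^4$ for $m\in\cM$, and $d_0:=\dim E_0\ge n/2$. Let $P_m$ be the orthogonal projection onto $E_m$. For $m\in\cM$, Lemma \ref{lem:test} provides a set $\Psi_m\subseteq E_m$ of $N$ vectors, each of length at most $2\sqrt{d_m}$, such that
\begin{equation}\label{eq:psi}
\frac1N\sum_{\psi\in\Psi_m}|\langle\psi,x\rangle|\ge\frac14|P_mx|\qquad\text{for }x\in\R^n.
\end{equation}

Having fixed these sets, take independent matrices $G_m\colon\R^N\to E_m$, for $m\in\{0\}\cup\cM$, and $H_m\colon\R^N\to E_m$, for $m\in\cM$, with independent $N(0,I/d_m)$ columns $g_{m,i}$ and $h_{m,i}$. We fix a realization with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $m\in\{0\}\cup\cM$, the vectors $\sqrt{d_m}\,g_{m,i}$ form a test family in $E_m$.
\item If $G$ is $G_m$ or $H_m$, then $|a|/2\le|Ga|\le2|a|$ for every $a$ with at most $s_m=\lfloor cd_m/\log n\rfloor$ nonzero coordinates.
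\item For $m\in\cM$, $\psi\in\Psi_m$, and $i\in[N]$, we have $|\langle\psi,g_{m,i}\rangle|+|\langle\psi,h_{m,i}\rangle|\lesssim1$.
\end{enumerate}
These hold with high probability by Lemma \ref{lem:test}, the restricted isometry property of Gaussian matrices \cite{BDDW}, and a union bound, respectively.

Given weights $w\in[0,\infty)^N$, sort them in decreasing order and split them into groups of size $s_m$. The largest weight of each group is at most the average of the preceding one. Applying (b) to each group gives
\begin{equation}\label{eq:weights}
\bigl\|GD_w^{1/2}\bigr\|_{\mathrm{op}}^2\le4\Bigl(\norm w_\infty+\frac{\norm w_1}{s_m}\Bigr)\lesssim\norm w_\infty+\frac{\norm w_1}{d_m},\qquad G\in\{G_m,H_m\}.
\end{equation}

Let $V$ be the matrix whose columns are
\begin{equation}\label{eq:vertices}
g_{m,i}\quad(m\in\{0\}\cup\cM)\qquad\text{and}\qquad\frac{\sqrt m}K\bigl(g_{0,i}+\sqrt K\,h_{m,i}\bigr)\quad(m\in\cM),
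\end{equation}
for $i\in[N]$. It has $J\le n^{13}$ columns, which span $\R^n$ by (a). Let $\norm\cdot_V$ be the norm with unit ball $V(B_{\ell_1^J})$. We define $X$ to be $\R^n$ with the norm
\[
\norm x_X=\max\Bigl\{\norm x_V,\ \max_{m\in\cM}\max_{\psi\in\Psi_m}|\langle\psi,x\rangle|\Bigr\}.
\]

By (c), $\norm{g_{m,i}}_X\lesssim1$. We also need an estimate for random sums of the second family in \eqref{eq:vertices}. If $m\in\cM$ and $|I|\le2m$, then
\begin{equation}\label{eq:sums}
\E\Bigl\|\sum_{i\in I}\gamma_i\bigl(g_{0,i}+\sqrt K\,h_{m,i}\bigr)\Bigr\|_X\lesssim K\sqrt m.
\end{equation}
Indeed, the $V$-norm of the sum is at most $Km^{-1/2}\sum_{i\in I}|\gamma_i|$. By (c), its inner product with each $\psi$ is Gaussian with variance $\lesssim Km$.

\subsection{Summing norms of operators on the polytope}

Let $\Lambda=C\sqrt{\log n}$, where $C$ is a sufficiently large universal constant, and let $\lambda=4\Lambda$.

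\begin{definition}
A Banach space $Y$ is \emph{admissible} if every linear map $T\colon\R^n\to Y$ satisfies
\begin{enumerate}[label=(A\arabic*)]
\item $\E\norm{T\xi}\le\lambda\,\ell(T)$ for every random vector $\xi$ with $\E\xi\xi^{\mathsf T}\preceq I$;
\item $\displaystyle\ell(T|_{E_m})\le\frac{\lambda\sqrt{d_m}}N\sum_{i=1}^N\norm{Tg_{m,i}}$ for every $m\in\{0\}\cup\cM$.
\end{enumerate}
\end{definition}

Condition (A1) is a form of cotype $2$, while (A2) says that $Y$ sees the vertices $g_{m,i}$ as typical Gaussian vectors. Both hold for $Y=\R$ with constant $2$, and summing over coordinates shows that $\ell_1$ is admissible.

\begin{proposition}\label{prop:summing}
If $Y$ is admissible, then $\pi_1(T)\lesssim K\norm T$ for every $T\colon X\to Y$.
\end{proposition}

\begin{proof}
Let $\norm T\le1$ and $\norm{u\colon\ell_\infty^r\to X}\le1$. We must show that $\sum_l\norm{Tue_l}\lesssim K$. For a strictly positive probability vector $s$, the random vector equal to $ue_l/s_l$ with probability $s_l$ has second moment matrix $u_su_s^{\mathsf T}$. Applying (A1) to $T(u_su_s^{\mathsf T})^{1/2}$ gives
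\[
\sum_l\norm{Tue_l}\le\lambda\,\ell(Tu_s).
\]
By Lemma \ref{lem:low-rank}, it is therefore enough to find $p$ and an orthogonal projection $\Pi$ with
\begin{equation}\label{eq:goal}
\operatorname{corank}\Pi\lesssim K^2,\qquad\ell(Tu_p\Pi)\lesssim K.
\end{equation}
We will use repeatedly that, by (A2),
\begin{equation}\label{eq:noise}
\ell(T|_{E_m})\lesssim\sqrt{d_m}\qquad\text{for }m\in\{0\}\cup\cM.
\end{equation}

\medskip
\noindent\emph{Step 1: Choice of the density and the projection.}
By \eqref{eq:psi}, $\sum_l|P_mue_l|\le4$ for $m\in\cM$. Apply Proposition \ref{prop:lift} with the norm $\norm\cdot_V$. Let $p$ be the average of the probability vector on $[r]$ obtained there, the uniform vector, and the normalizations of the nonzero vectors $(|P_mue_l|)_l$, $m\in\cM$. There are $\lesssim1$ terms in this average, so
\[
u_p=VD_\nu^{1/2}B,\qquad\norm B_{\mathrm{op}}\lesssim1,\qquad\norm{P_mu_p}_{\mathrm{HS}}\lesssim1\quad(m\in\cM),
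\]
where $\nu$ is a probability vector on $[J]$.

Group the rows of $B$ according to \eqref{eq:vertices}. This gives matrices
\[
S_m=D_{\alpha_m}^{1/2}B_m,\qquad R_m=\frac{\sqrt m}KD_{\beta_m}^{1/2}B_m',
\]
where $\alpha_m,\beta_m$ are pieces of $\nu$ and $\norm{B_m}_{\mathrm{op}},\norm{B'_m}_{\mathrm{op}}\lesssim1$, such that
\begin{equation}\label{eq:components}
P_0u_p=G_0S_0+\sum_{m\in\cM}G_0R_m,\qquad P_mu_p=G_mS_m+\sqrt K\,H_mR_m\quad(m\in\cM).
\end{equation}

Let $\ker\Pi$ be spanned by the rows of $B$ with $\nu_i>K^{-2}$ and by the top $K^2$ right singular vectors of each $P_mu_p$, $m\in\cM$. Then $\Pi$ has corank $\lesssim K^2$, and
\begin{equation}\label{eq:auxiliary}
\norm{P_mu_p\Pi}_{\mathrm{op}}\lesssim K^{-1}\qquad\text{for }m\in\cM.
\end{equation}
Since $d_m\le K^4$, \eqref{eq:noise} gives $\ell(TP_mu_p\Pi)\lesssim K$ for $m\in\cM$. It remains to treat the terms of $P_0u_p$.

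\medskip
\noindent\emph{Step 2: The tilted vertices.}
Fix $m\in\cM$. The rows of $S_m\Pi$ with weight larger than $K^{-2}$ vanish, so \eqref{eq:weights} gives $\norm{G_mS_m\Pi}_{\mathrm{op}}\lesssim K^{-1}$. By \eqref{eq:components} and \eqref{eq:auxiliary},
\[
\norm{H_mR_m\Pi}_{\mathrm{op}}\lesssim K^{-3/2}.
\]
Write $R_m=R'+R''$, where $R'$ keeps the $s_m$ rows of largest weight. The other weights are at most $1/s_m$, and \eqref{eq:weights} gives
\[
\norm{H_mR''}_{\mathrm{op}}+\norm{G_0R''}_{\mathrm{op}}\lesssim\frac{\sqrt m}{K\sqrt{d_m}}=K^{-3/2}.
\]
Hence $\norm{H_mR'\Pi}_{\mathrm{op}}\lesssim K^{-3/2}$. Since $s_m\le s_0$, property (b) gives $\norm{G_0R'\Pi}_{\mathrm{op}}\le4\norm{H_mR'\Pi}_{\mathrm{op}}$. Thus $\norm{G_0R_m\Pi}_{\mathrm{op}}\lesssim K^{-3/2}$, and by \eqref{eq:noise},
\[
\ell(TG_0R_m\Pi)\lesssim\sqrt n\,K^{-3/2}\le K.
\]

\medskip
\noindent\emph{Step 3: The vertices in $E_0$.}
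The rows of $S_0\Pi$ with weight larger than $K^{-2}$ vanish. For $m\in\cM$, let
\[
I_m=\{i:\ 1/(2m)<\alpha_{0,i}\le1/m\}.
\]
All other nonzero rows have weight at most $K^{-3}$. By \eqref{eq:weights} and \eqref{eq:noise}, they contribute $\lesssim\sqrt n\,K^{-3/2}\le K$ to $\ell(TG_0S_0\Pi)$.

We have $|I_m|\le2m$, and $\norm{H_m|_{\R^{I_m}}}_{\mathrm{op}}\lesssim1$ by \eqref{eq:weights}. Write $G_0=(G_0+\sqrt KH_m)-\sqrt KH_m$. Then \eqref{eq:sums} and \eqref{eq:noise} give
\[
\ell(TG_0|_{\R^{I_m}})\lesssim K\sqrt m+\sqrt K\sqrt{d_m}=2K\sqrt m.
\]
The rows of $S_0$ indexed by $I_m$ form a matrix of norm $\lesssim m^{-1/2}$, so they contribute $\lesssim K$ as well. Summing over $m\in\cM$ proves \eqref{eq:goal}.
\end{proof}

\subsection{The second factor}

We now enlarge $Y$ so that summing operators become nuclear. The enlargement, including the use of a small parameter to keep constants from growing, follows \cite{Kislyakov,Pisier1983}. What has to be checked is that it also preserves (A2). Set $\eta=1/(2+4\Lambda)$.

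\begin{lemma}\label{lem:pushout}
Let $Y$ be admissible, let $Z\subseteq\ell_1^q$ be a subspace, and let $\norm{v\colon Z\to Y}\le\eta$. Then
\[
Y'=(Y\oplus_1\ell_1^q)/\{(vz,-z):z\in Z\}
\]
is admissible and contains $Y$ isometrically.
\end{lemma}

\begin{proof}
The embedding is isometric because $\norm{y+vz}+\norm z_1\ge\norm y$. Each admissibility condition has the form
\[
\mathcal L(T)\le\lambda\,\E\norm{Tw}\qquad\text{for }T\colon E\to Y'.
\]
Here $E$ is $\R^n$ or $E_m$, the vector $w$ is standard Gaussian or uniform on a test family, and $\mathcal L(T)=\E\norm{T\xi}$ for some $\xi$ with $\E\xi\xi^{\mathsf T}\preceq I$.

Lift $T$ to a linear map $(T_1,T_2)\colon E\to Y\oplus\ell_1^q$. Choose $\zeta(w)\in Z$ measurably so that the quotient norm of $Tw$ is attained. Then $\E\norm{Tw}=a+b$, where
\[
a=\E\norm{T_1w+v\zeta(w)},\qquad b=\E\norm{T_2w-\zeta(w)}_1.
\]
The map $\bar T_2\colon E\to\ell_1^q/Z$ induced by $T_2$ satisfies $\ell(\bar T_2)\le2\E\norm{\bar T_2w}\le2b$. By Lemma \ref{lem:gaussian-lift}, there is a linear map $A\colon E\to Z$ with $\ell(T_2-A)\le\Lambda b$. It follows that $\E\norm{(T_2-A)w}_1\le2\Lambda b$, and hence
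\[
\E\norm{\zeta(w)-Aw}_1\le(1+2\Lambda)b,\qquad\E\norm{(T_1+vA)w}\le a+\frac b2.
\]
The pair $(T_1+vA,T_2-A)$ is another lifting of $T$. Since $Y$ is admissible,
\[
\mathcal L(T)\le\mathcal L(T_1+vA)+\mathcal L(T_2-A)\le\lambda\Bigl(a+\frac b2\Bigr)+2\Lambda b=\lambda(a+b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $Y$ be admissible and let $T\colon X\to Y$ be nonzero. Average a Pietsch measure for $T$ with the uniform measure on an Auerbach basis of $X^*$. This gives a probability measure $\mu$ on $B_{X^*}$ such that
\[
\norm{Tx}\le2\pi_1(T)\int|\varphi(x)|\,d\mu,\qquad\int|\varphi(x)|\,d\mu\ge\frac{\norm x}{2n}.
\]
Sample $q=n^4$ functionals $\varphi_i$ from $\mu$. By Hoeffding's inequality, with positive probability the average of $|\varphi_i(x)|$ is within $1/(8n)$ of the integral at every point of a $1/(16n)$-net of the unit sphere with at most $(48n)^n$ points. It is then at least half of the integral for every $x$.

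Define $\Phi\colon X\to\ell_1^q$ by
\[
\Phi x=\frac{4\pi_1(T)}{\eta q}\,(\varphi_i(x))_{i\le q}.
\]
The formula $v(\Phi x)=Tx$ defines an operator of norm at most $\eta$ on $Z=\Phi(X)$. In the space $Y'$ of Lemma \ref{lem:pushout}, $T$ is the composition of $\Phi$ with the natural contraction $\ell_1^q\to Y'$. By Proposition \ref{prop:summing}, the nuclear norm of $T\colon X\to Y'$ is at most
\begin{equation}\label{eq:nuclear}
4\pi_1(T)/\eta\lesssim K\norm T.
\end{equation}

Start from $Y_0=\ell_1$ and repeat this step to obtain separable admissible spaces $Y_0\subseteq Y_1\subseteq\cdots$. By a diagonal enumeration we can arrange that, for every $j$, each member of a countable dense set of operators $X\to Y_j$ is treated at some stage. Let $Y$ be the completion of the union. The treated operators are dense among all operators $X\to Y$, and the constant in \eqref{eq:nuclear} is the same for all of them. Since $\dim X<\infty$, the nuclear norm is continuous for the operator norm. Hence $\rho(X^*,Y)\lesssim K$.
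\end{proof}

\section{A lower bound for arbitrary pairs}\label{sec:lower}

Let $X$ now be any $n$-dimensional space, and set
\[
\tau=n^{1/17},\qquad\kappa=\max\{\theta(X),\theta(X^*)\}.
\]
Our aim is the following estimate.

\begin{proposition}\label{prop:kappa}
We have $\kappa\gtrsim\tau^3$.
\end{proposition}

There is nothing to prove if $\kappa>\tau^3$, so in the lemmas below we assume that $\kappa\le\tau^3$.

\subsection{A system of points and functionals}

The first lemma is a Dvoretzky--Rogers selection in the position \eqref{eq:position}, of the kind used in \cite{Rudelson1995,STJ,ALPSW}.

\begin{lemma}\label{lem:system}
After replacing $X$ by $X^*$ if necessary, there are an integer $N$ with $n\lesssim N\le n$, points $x_1,\ldots,x_N\in B_X$, and an operator $F=(f_i)_{i\le N}\colon X\to\ell_2^N$ such that
\begin{equation}\label{eq:system}
f_i(x_i)=1,\qquad\norm F\le2,\qquad\ell(F^*)\lesssim\tau^3.
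\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:position}. Successively choose $x_i\in B_X$ at maximal Euclidean distance $R_i$ from the span of the preceding points, and let $(e_i)$ be the Gram--Schmidt basis of this sequence. Then $R_i$ is nonincreasing and $R_1\lesssim\sqrt n$. Define $R_i^*$ in the same way for $X^*$. Set $j=\lfloor n/4\rfloor$. By symmetry, we may assume that $R:=R_j\ge R_j^*$.

Let $H$ be the orthogonal complement of the first $j-1$ points of both sequences. Then $\dim H\ge n/2$, and the inclusions of $H$ into $X$ and into $X^*$ have norm at most $R$. Let $M=\min\{\lceil n/R^2\rceil,\lfloor n/2\rfloor\}$ and let $G\colon\ell_2^M\to H$ be standard Gaussian. Apply \eqref{eq:theta} to $u=G$ and $\Phi=G^{\mathsf T}$. Taking expectations and using Cauchy--Schwarz and \eqref{eq:chevet}, we find
\[
Mn\lesssim\kappa\sqrt M\,(n+R^2M)\lesssim\kappa\sqrt M\,n.
\]
Thus $M\lesssim\tau^6$. For large $n$ this excludes $M=\lfloor n/2\rfloor$, so $R\gtrsim\sqrt n/\tau^3$.

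In particular $R_1/R_j\lesssim\tau^3$. Hence $[j]$ contains an interval of $N\gtrsim n$ indices on which $R_i$ varies by a factor of at most $2$. On this interval, the functionals $f_i=e_i/R_i$ satisfy \eqref{eq:system}.
\end{proof}

From now on, shattering refers to the set $F(B_X)$.

\begin{lemma}\label{lem:shattering}
There is $L$ with $1\le L\lesssim1$ such that, after discarding at most half of the indices, the following holds. For every power of two $\mu$, no set of $\mu$ indices is $t_\mu$-shattered, where
\[
t_\mu=L\tau^{1/4}\mu^{-3/4}.
\]
\end{lemma}

\begin{proof}
Suppose that $S_1,\ldots,S_J$ are disjoint $t$-shattered sets of size $\mu$, and that $J\mu\ge N/(4\log_2n)$. We claim that
\begin{equation}\label{eq:claim}
t\mu\lesssim(\tau\mu)^{1/4}.
\end{equation}
We always have $t\mu\le\E\|\sum_{i\in S_1}\eps_if_i\|\lesssim\tau^3$, which settles the case $\mu>\tau^{11}$.

If $\mu\le\tau^{11}$, put $M=\lceil\tau^3\sqrt{n/\mu}\rceil$. Then $M\le n/2$ and $M\lesssim n/\mu\lesssim J$. Choose $j\in[J]$ and $s\in\{-1,1\}^{S_j}$ uniformly, set $\varphi=\sum_{i\in S_j}s_if_i$, and choose $y\in B_X$ with $\varphi(y)\ge t\mu$. Let $(\varphi_a,y_a)_{a\le M}$ be independent copies. For $x\in B_X$,
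\[
\E\varphi(x)^2\le4/J\lesssim\mu/n.
\]
Let $D$ be the largest number of times that one set $S_j$ is chosen. Since $M\lesssim J$, we have $\E D\lesssim1$. Conditioning on the chosen sets and comparing signs with Gaussians gives
\[
\E\Bigl\|\sum_a\eps_a\varphi_a\Bigr\|\le C\,\E\sqrt D\;\ell(F^*)\lesssim\tau^3.
\]
Apply \eqref{eq:theta} with $ue_a=y_a$ and $\Phi=(\varphi_a)$. Since $\norm u\le\sqrt M$, \eqref{eq:GZ} yields
\[
Mt\mu\lesssim\tau^3\sqrt M\bigl(M\sqrt{\mu/n}+\tau^3\bigr).
\]
By the choice of $M$, this gives $t\mu\lesssim\tau^{9/2}(\mu/n)^{1/4}$, which is \eqref{eq:claim}.

Take $L\ge1$ larger than the implicit factor in \eqref{eq:claim}. For each power of two $\mu\le N$, a maximal disjoint family of $t_\mu$-shattered sets of size $\mu$ covers fewer than $N/(4\log_2n)$ indices. Discard all these indices.
\end{proof}

We relabel the remaining indices as $[N]$. This preserves \eqref{eq:system} and $N\gtrsim n$.

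A theorem of Rudelson \cite{Rudelson2004}, which is also a main tool in \cite{Stavrakakis}, places a random coordinate projection of $F(B_X)$ inside the sum of an $\ell_1$ ball of radius about $\ell(F^*)$ and a small Euclidean ball. In our setting, Lemma \ref{lem:shattering} lowers the first radius from $\tau^3$ to $\tau$.

\begin{lemma}\label{lem:sample}
Let $P\le4\tau^{16}$, and let $i_1,\ldots,i_P$ be independent and uniform on $[N]$. With probability at least $1-1/n$, each index occurs $\lesssim1$ times and, for every $x\in B_X$,
\[
(f_{i_a}(x))_{a\le P}=v'+v''\qquad\text{with}\qquad\norm{v'}_1\lesssim\tau,\quad|v''|\lesssim\tau^{-1/2}.
\]
\end{lemma}

\begin{proof}
The bound on multiplicities follows from Chernoff's inequality, since $P\le N$. For each power of two $\mu\le N$, take the $C_0t_\mu$-net of $F(B_X)$ given by Lemma \ref{lem:entropy}. A point of this net has at most $4/t_\mu^2$ coordinates of modulus larger than $C_0t_\mu$. The number of samples that hit these coordinates is binomial with mean $\lesssim1/(\tau t_\mu^2)$. By Chernoff's inequality and a union bound over the nets, with the required probability,
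\begin{equation}\label{eq:counts}
\#\{a:|f_{i_a}(x)|>2C_0t_\mu\}\lesssim\mu+\frac1{\tau t_\mu^2}
\end{equation}
for all such $\mu$ and all $x\in B_X$.

No entry exceeds $2C_0t_1$ in modulus. For $\mu\ge2$, consider the entries with modulus in $(2C_0t_\mu,2C_0t_{\mu/2}]$, and note that $\mu t_\mu^2=L^2(\tau/\mu)^{1/2}$. If $\mu<\tau^3$, the first term in \eqref{eq:counts} dominates, and these entries have $\ell_1$ norm $\lesssim\mu t_\mu\lesssim\tau$. If $\mu\ge\tau^3$, the sum of their squares is $\lesssim\mu t_\mu^2+1/\tau\lesssim1/\tau$. Finally, the entries below the last threshold have sum of squares $\lesssim P\tau^{1/2}n^{-3/2}\lesssim1/\tau$. Summing over the $\lesssim1$ ranges proves the lemma.
\end{proof}

\subsection{Perturbations with short random sums}

The next lemma is the dual form of \eqref{eq:theta} for samples of the points $x_i$.

\begin{lemma}\label{lem:perturbation}
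Let $1\le m\le n/2$. We can write $x_i=y_i+z_i$, $i\in[N]$, so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $i_1,\ldots,i_m$ are independent and uniform on $[N]$, then $\E\|\sum_{a\le m}\eps_ay_{i_a}\|\lesssim\kappa\sqrt m$.
\item There are a finite probability space $(\Omega,\mu)$, a map $w\colon\Omega\to B_X$, and functions $b_i\in L_2(\mu)$ such that
\[
z_i=\kappa\sqrt m\int b_iw\,d\mu,\qquad\frac1N\sum_{i=1}^N\norm{b_i}_{L_2(\mu)}^2\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Pair $(X^*)^N$ with $X^N$ by $\langle\varphi,x\rangle=N^{-1}\sum_i\varphi_i(x_i)$. Apply \eqref{eq:theta} with $ue_a=x_{i_a}$ and $\Phi=(\varphi_{i_a})_{a\le m}$. By \eqref{eq:GZ},
\begin{equation}\label{eq:support}
\langle\varphi,x\rangle\le\frac{4\kappa}{\sqrt m}\,\E\Bigl\|\sum_{a\le m}\eps_a\varphi_{i_a}\Bigr\|+\kappa\sqrt m\sup_{w\in B_X}\Bigl(\frac1N\sum_i\varphi_i(w)^2\Bigr)^{1/2}.
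\end{equation}
The supremum is the support function of the convex hull $\mathcal C_2$ of the families $(b_iw)_i$, where $w\in B_X$ and the scalars $b_i$ satisfy $\sum_ib_i^2\le N$.

Consider the functions $v\in B_X$ of the pairs $(\eps_a,i_a)_{a\le m}$ that are invariant under permutations of the pairs and change sign when all the $\eps_a$ do. Let $\mathcal C_1$ be the compact convex set of the families
\[
y_i=m\,\E[\eps_1v\mid i_1=i].
\]
For such a family, $\langle\varphi,y\rangle=\E\sum_a\eps_a\varphi_{i_a}(v)$. Averaging a norming function over the symmetries shows that the expectation in \eqref{eq:support} is the support function of $\mathcal C_1$. By separation,
\[
(x_i)_i\in\frac{4\kappa}{\sqrt m}\,\mathcal C_1+\kappa\sqrt m\,\mathcal C_2.
\]
This gives the decomposition and (ii). For $y\in\mathcal C_1$, the symmetries of $v$ imply that $\E v=0$ and
\[
\sum_a\eps_ay_{i_a}=m\sum_a\E[v\mid\eps_a,i_a].
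\]
Thus (i) follows from Lemma \ref{lem:projection}.
\end{proof}

\subsection{Euclidean blocks}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
Set
\[
m=\Bigl\lfloor\frac N{10^6\tau^6}\Bigr\rfloor,\qquad k=\lceil\tau^{13}\rceil,\qquad J=\lceil\tau^3\rceil,\qquad p=\lceil\tau^4\rceil.
\]
Then $\tau^{11}\lesssim m\le k\le N/4$ and $\beta:=\kappa\sqrt m\le\sqrt N/1000$. Let $x_i=y_i+z_i$ be the decomposition from Lemma \ref{lem:perturbation}.

\medskip
\noindent\emph{Step 1: One block.}
A block is a sample $i_1,\ldots,i_k$ of independent uniform indices. Let $U_x,U_y,U_z\colon\ell_2^k\to X$ send $e_a$ to $x_{i_a},y_{i_a},z_{i_a}$, respectively. Let $W\colon\ell_2^k\to L_2(\mu)$ send $e_a$ to $b_{i_a}$, and let $F_0=(f_{i_a})_{a\le k}\colon X\to\ell_2^k$. We have
\begin{equation}\label{eq:block}
\E\,\ell(U_y)\lesssim\tau^{21/2},\qquad\E\norm W_{\mathrm{HS}}^2\le k,\qquad\E\norm{F_0U_x}_{\mathrm{HS}}^2\le2k,\qquad\E\norm{F_0U_z}_{S_1}\le\frac k{500},
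\end{equation}
where $\norm\cdot_{S_1}$ is the trace norm.

For the first bound, replace Gaussians by signs at a logarithmic cost and split the block into groups of size at most $m$. Property (i) then gives $\E\,\ell(U_y)\lesssim k\kappa/\sqrt m\lesssim\tau^{21/2}$. The second bound is (ii). For the third, the diagonal entries of $F_0U_x$ equal $1$ and the others have second moment at most $4/N$. For the fourth, (ii) writes $F_0U_z$ as $\beta$ times an average of the rank-one matrices $(F_0w)\otimes(b_{i_a})_a$. By Cauchy--Schwarz, its expected trace norm is at most $\beta\sqrt{4k/N}\sqrt k\le k/500$.

Call the block \emph{good} if each of the four random variables in \eqref{eq:block} is at most $8$ times its stated bound. This has probability at least $1/2$. For a good block, let $\Pi$ be the orthogonal projection whose kernel is spanned by the top $\lfloor k/256\rfloor$ right singular vectors of $W$, and set $U=U_y\Pi$. Then $\norm{W\Pi}_{\mathrm{op}}\le C$. Since $\norm{U_z\xi}\le\beta\norm{W\xi}_{L_2(\mu)}$ and $\norm{U_x}\le\sqrt k$, we get
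\begin{equation}\label{eq:good}
\norm U\le C\sqrt n,\qquad\ell(U)\lesssim\tau^{21/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:good-trace}
\tr(F_0U)=k-\tr\bigl(F_0U_x(I-\Pi)\bigr)-\tr(F_0U_z\Pi)\ge k-\sqrt{16k}\sqrt{\frac k{256}}-\frac{8k}{500}\ge\frac k2.
\end{equation}

\medskip
\noindent\emph{Step 2: Many blocks.}
Draw $J$ independent blocks. They contain $Jk\le4\tau^{16}$ indices in total. With positive probability, at least $J/4$ blocks are good and the conclusion of Lemma \ref{lem:sample} holds. Fix such an outcome, and denote the operators of the good blocks by $U_j$ and $F_j$, $j\le J'$, where $J/4\le J'\le J$. By Lemma \ref{lem:sample},
\begin{equation}\label{eq:many}
\sup_{x\in B_X}\sum_j|F_jx|\lesssim\tau+\sqrt J\,\tau^{-1/2}\lesssim\tau,\qquad\E\Bigl\|\sum_jF_j^*\gamma_j\Bigr\|\lesssim\ell(F^*)\lesssim\tau^3,
\end{equation}
where $\gamma_j\in\R^k$ are independent standard Gaussian vectors.

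Let $G_j$ be independent standard Gaussian $k\times p$ matrices, and let $M=J'p\le n/2$. Define $u\colon\ell_2^M\to X$ and $\Phi\colon X\to\ell_1^M$ by
\[
u(\xi_1,\ldots,\xi_{J'})=\sum_jU_jG_j\xi_j,\qquad\Phi x=(G_j^{\mathsf T}F_jx)_{j\le J'}.
\]
By \eqref{eq:good-trace},
\begin{equation}\label{eq:trace}
\E\tr(\Phi u)=p\sum_j\tr(F_jU_j)\ge\tau^{20}/8.
\end{equation}
By \eqref{eq:chevet} and \eqref{eq:good},
\begin{equation}\label{eq:u}
\E\norm u^2\le\sum_j\E\norm{U_jG_j}^2\lesssim J(\tau^{21}+pn)\lesssim\tau^{24}.
\end{equation}

\medskip
\noindent\emph{Step 3: The norm of $\Phi$.}
The norm $\norm\Phi$ is the supremum of $\sum_j\langle v_j,G_js_j\rangle$ over $s_j\in\{-1,1\}^p$ and $v_j=F_jx$, $x\in B_X$. Following Gordon \cite{Gordon}, we compare this process with
\[
\sum_j\Bigl(\sqrt p\,\langle\gamma_j,v_j\rangle+|v_j|\langle\gamma_j',s_j\rangle\Bigr),
\]
where $\gamma_j'\in\R^p$ are further independent standard Gaussian vectors. In each block, the variance of an increment of the second process exceeds that of the first by
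\[
p|v-v'|^2-2\langle s,s'\rangle\bigl(|v||v'|-\langle v,v'\rangle\bigr)\ge p\bigl(|v|-|v'|\bigr)^2\ge0.
\]
The Sudakov--Fernique inequality and \eqref{eq:many} therefore give
\[
(\E\norm\Phi^2)^{1/2}\le C\,\E\norm\Phi\lesssim\sqrt p\,\tau^3+\tau\,\E\max_j\norm{\gamma_j'}_1\lesssim\tau^5.
\]
Take expectations in \eqref{eq:theta} and use Cauchy--Schwarz, \eqref{eq:trace}, and \eqref{eq:u}. We obtain $\tau^{20}\lesssim\kappa\,\tau^{12}\tau^5$, that is, $\kappa\gtrsim\tau^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:gt}]
Both lower bounds follow from Proposition \ref{prop:kappa} and Lemma \ref{lem:theta}. For the upper bound in the corollary, let $(X,Y)$ be the pair from Theorem \ref{thm:upper}. By Dvoretzky's theorem, $Y$ and $Y^*$ contain almost isometric copies of $\ell_2^n$. Since the nuclear norm dominates $\pi_1$,
\[
\GT(X^*)\le\rho(X,Y),\qquad\GT(X)\le\rho(X^*,Y^*)=\rho(X,Y).\qedhere
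\]
\end{proof}

\appendix

\section{Gaussian samples are test families}\label{app:test}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Recall that $q=n^4$ and $N=q^3$. We must control the seminorms
\[
f(x)=\min_{z\in Z}\norm{Ax-z}_1,\qquad A\colon E\to\R^q,\quad Z\subseteq\R^q.
\]
By homogeneity, we may assume that $\E f(\gamma)=1$. By Lemma \ref{lem:gaussian-lift}, we may then choose $A$ with $\norm{A\colon E\to\ell_1^q}\le q$. If $Q$ is the orthogonal projection onto $Z$, it follows that
\[
f(x)=\min\{\norm{Ax-Qy}_1:\ |y|\le2q|x|\}.
\]
Suppose that two normalized pairs satisfy $\norm{A-A'\colon E\to\ell_1^q}\le q^{-3}$ and $\norm{Q-Q'}_{\mathrm{op}}\le q^{-3}$. Then $|f(x)-f'(x)|\le|x|/q$. By a volume estimate, the normalized pairs contain a net at this scale with at most $\exp(Cq^2\log q)$ elements.

Each normalized $f$ is $2$-Lipschitz. By Gaussian concentration, $N^{-1}\sum_if(w_i)$ differs from $1$ by more than $1/4$ with probability at most $2e^{-cN}$. Similarly, $N^{-1}\sum_i|w_i|\le2\sqrt n$ outside an event of probability $e^{-cN}$. After a union bound over the net, with probability at least $1-e^{-n}$ every normalized $f$ satisfies
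\[
\Bigl|\frac1N\sum_if(w_i)-1\Bigr|\le\frac14+\frac{2\sqrt n}q\le\frac12.\qedhere
\]
\end{proof}

\section{The first-order projection on a product space}\label{app:projection}

\begin{proof}[Proof of Lemma \ref{lem:projection}]
Let $v=\sum_{j\ge1}v_j$ be the Hoeffding decomposition of $v$ by degree, so that $v_1=\sum_a\E[v\mid\omega_a]$. For $0\le t\le1$, the function $\sum_jt^jv_j$ is an average of conditional expectations of $v$, obtained by keeping each variable independently with probability $t$. It therefore takes values in $B_X$.

By John's theorem, $X$ has a Euclidean norm with $|x|\le\norm x\le\sqrt n|x|$. The functions $v_j$ are orthogonal for this norm. With $d=\lceil\log_2n\rceil$ and $0\le t\le1/2$, this gives
\[
\Bigl\|\sum_{j>d}t^jv_j\Bigr\|_{L_2(X)}\le\sqrt n\,2^{-d}\le1.
\]
Thus the $L_2(X)$-valued polynomial $\sum_{j\le d}t^jv_j$ has norm at most $2$ on $[0,1/2]$. By Markov's inequality for polynomials, applied after composing with a norming functional, its derivative at $0$ has norm at most $8d^2$. This derivative is $v_1$.
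\end{proof}

\end{document}
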